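# Extremal sequences for the dyadic maximal and Hardy operators: a short proof by AM–GM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikolidakis showed that the extremal sequences for the Bellman function of the dyadic maximal operator are exactly the approximate eigenfunctions for a specific eigenvalue. He deduced the same for the Hardy operator, and showed that in that case they converge in $L^p$ to a unique extremal function. We give one short, direct proof of all these results. It works for every $1<p<\infty$, gives explicit estimates, and needs no monotonicity or continuity assumption.

## 1. Introduction

### The theorem

Fix $1<p<\infty$ and $f,F>0$ with $f^p\le F$, and put $p'=p/(p-1)$. The function $h(z)=pz^{p-1}-(p-1)z^p$ decreases strictly from $1$ to $0$ on $[1,p']$. Define $c\in[1,p')$, $B$ and $g_0$ by

$$h(c)=\frac{f^p}{F},\qquad B=c^pF,\qquad g_0(t)=\frac fc\,t^{1/c-1}\quad(0<t\le1).$$

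In the usual notation, $c=\omega_p(f^p/F)$. Call a function $\varphi$ on a probability space *admissible* if $\varphi\ge0$, $\int\varphi=f$ and $\int\varphi^p=F$.

Let $\mathcal T=\bigcup_{m\ge0}\mathcal T_m$ be a *tree* on a probability space $(X,\mu)$. This means that $\mathcal T_0=\{X\}$, that each $\mathcal T_{m+1}$ is an at most countable partition of $X$ into sets of positive measure which refines $\mathcal T_m$, and that $\sup_{I\in\mathcal T_m}\mu(I)\to0$. The dyadic subcubes of the unit cube are the standard example. The maximal operator on $X$ and the Hardy operator on $(0,1]$ are

$$M\varphi(x)=\sup_{x\in I\in\mathcal T}\frac1{\mu(I)}\int_I|\varphi|\,d\mu,\qquad H\varphi(t)=\frac1t\int_0^t\varphi .$$

**Theorem 1.** *Let $T$ be either $M$ or $H$, and let $(\varphi_n)$ be a sequence of admissible functions on the corresponding space.*

**(a)** *$\int(T\varphi_n)^p\to B$ if and only if $\|T\varphi_n-c\varphi_n\|_p\to0$.*

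**(b)** *For $T=H$, these conditions hold if and only if $\|\varphi_n-g_0\|_p\to0$.*

**(c)** *Up to null sets, $g_0$ is the unique admissible function $g$ on $(0,1]$ with $\int(Hg)^p=B$.*

This contains Theorems B, 1, 2 and 3 of Nikolidakis [8]. There the statements about $H$ are restricted to continuous non-increasing functions, a class which contains $g_0$.

### Previous work

Melas [5] proved that $B$ is the supremum of $\int(M\varphi)^p$ over admissible $\varphi$. Slavin, Stokolos and Vasyunin [10] gave another proof in the dyadic case. Part (a) for $M$ was first proved by Nikolidakis [7]. The simplest proof of the whole theorem that I know is the one in [8], which has three stages.

1. For $M$, it splits $X$ according to the sign of $M\varphi_n-c\varphi_n$. It follows near-equality in Hölder's inequality on both pieces along subsequences, and treats degenerate pieces separately.
2. For $H$, it transplants each $\varphi_n$ to a tree through a family of rearrangements and applies the result for $M$.
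3. For (b), it combines Egorov's theorem, an equicontinuity estimate, a diagonal argument, weak convergence and convergence of norms.

The later paper [9] uses these results as input. For $p\ge2$, Melas [6] obtained a quantitative form of (a) for $M$. Kamiński and Osękowski [2] studied stability of weighted maximal inequalities. Leng [4] recently expressed the deficit in Hardy's inequality on $(0,\infty)$ as an integral of the remainder in Young's inequality. That problem has constant $p'$, no constraint on the mean, and no extremal function.

### What is new

We replace all three stages by two inequalities for a single function. Put $\kappa=(c-1)\max(1,p-1)$.

**Theorem 2.** *Let $T$ be $M$ or $H$, let $\varphi$ be admissible, and put $\delta=B-\int(T\varphi)^p$. Then $\delta\ge0$ and*

$$\|T\varphi-c\varphi\|_p^p\le2\sqrt{\kappa B\delta}.\tag{1}$$

*Moreover, $g_0$ is admissible, $Hg_0=cg_0$, and every admissible $\varphi$ on $(0,1]$ satisfies*

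$$\|\varphi-g_0\|_p\le\frac{2p'-c}{c\,(p'-c)}\,\|H\varphi-c\varphi\|_p.\tag{2}$$

The proof uses no rearrangement, transference, subsequence or compactness argument. Besides textbook integration theory, it uses only the classical theorems of Doob and Hardy that $M$ and $H$ are bounded on $L^p$.

The ingredients are known. Step 1 below is the classical computation behind the Doob and Hardy inequalities, with the boundary term kept; for $M$ it also appears in [8, §3]. Inequality (5) is the refinement of Young's inequality due to Aldaz [1] and Kittaneh and Manasrah [3]. We prove both. The simplification comes from two observations:

- At the pair $(c\varphi,T\varphi)$, the integrated remainder in Young's inequality is at most $(p-1)(c-1)\delta$, for both operators. This is a fixed-mean counterpart of the identity in [4], and it gives (1).
- The identity for $H$ from Step 1, applied again to the *signed* function $\varphi-g_0$, gives (2).

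## 2. The proof

If $F=f^p$, then $c=1$ and $g_0=f$, and every admissible function equals $f$ almost everywhere by the equality case of Jensen's inequality. Both theorems are then trivial. So assume $F>f^p$, that is, $1<c<p'$.

### Step 1. An inequality shared by both operators

We claim that for admissible $\varphi$, the function $u=T\varphi\in L^p$ satisfies

$$f^p+(p-1)\int u^p\le p\int\varphi\,u^{p-1}.\tag{3}$$

*The case $T=M$.* The set $\{u>\lambda\}$ is the disjoint union of the maximal $I\in\mathcal T$ on which the average of $\varphi$ exceeds $\lambda$. Hence

$$\lambda\,\mu\{u>\lambda\}\le\int_{\{u>\lambda\}}\varphi .$$

Multiply by $p(p-1)\lambda^{p-2}$ and integrate over $\lambda>f$. We have $u\ge f$ because $X\in\mathcal T$, so Tonelli's theorem gives

$$(p-1)\int(u^p-f^p)\le p\int\varphi\,(u^{p-1}-f^{p-1}).$$

Since $\int\varphi=f$, this is (3).

*The case $T=H$.* Write $J(s)=|s|^{p-1}\operatorname{sgn}s$. Let $w\in L^p(0,1)$ be any real function and put $v=Hw\in L^p$. Then $v$ is locally absolutely continuous on $(0,1]$ and $tv'=w-v$ almost everywhere. Therefore

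$$(t|v|^p)'=p\,wJ(v)-(p-1)|v|^p\quad\text{a.e.}$$

By Jensen's inequality, $t|v(t)|^p\le\int_0^t|w|^p\to0$ as $t\to0$. Integrating over $(0,1]$ gives

$$\Big|\int w\Big|^p+(p-1)\int|v|^p=p\int wJ(v).\tag{4}$$

For $w=\varphi$ this is (3), with equality.

### Step 2. Proof of (1)

Let $a=\min(1,p-1)$. The numbers $1-a$, $2a$ and $p-1-a$ are nonnegative and sum to $p$. For $x,y\ge0$, the weighted AM–GM inequality therefore gives

$$(1-a)x^p+2a(xy)^{p/2}+(p-1-a)y^p\ge p\,xy^{p-1}.$$

Equivalently,

$$a\,(x^{p/2}-y^{p/2})^2\le x^p-p\,xy^{p-1}+(p-1)y^p.\tag{5}$$

Put $x=c\varphi$ and $y=u$, integrate, and apply (3):

$$a\int\big((c\varphi)^{p/2}-u^{p/2}\big)^2\le B-cf^p-(p-1)(c-1)\int u^p .$$

The definition of $c$ says that $cf^p=(p-(p-1)c)B$, that is, $B-cf^p=(p-1)(c-1)B$. So the right side equals $(p-1)(c-1)\delta=a\kappa\delta$, and

$$\big\|(c\varphi)^{p/2}-u^{p/2}\big\|_2^2\le\kappa\delta.\tag{6}$$

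In particular $\delta\ge0$. Thus both $(c\varphi)^{p/2}$ and $u^{p/2}$ have $L^2$ norm at most $\sqrt B$. Finally,

$$|x-y|^p\le|x^p-y^p|=|x^{p/2}-y^{p/2}|\,(x^{p/2}+y^{p/2}),$$

so Cauchy–Schwarz and (6) give $\int|c\varphi-u|^p\le\sqrt{\kappa\delta}\cdot2\sqrt B$. This is (1).

### Step 3. Proof of (2)

Direct integration, using $c<p'$ for the last integral, gives

$$Hg_0=cg_0,\qquad\int g_0=f,\qquad\int g_0^p=\frac{(f/c)^p}{p/c-p+1}=\frac{f^p}{h(c)}=F.$$

Put $w=\varphi-g_0$, $v=Hw$ and $e=H\varphi-c\varphi$, so that $e=v-cw$. Since $\int w=0$, identity (4) reads $\int wJ(v)=\|v\|_p^p/p'$. By Hölder's inequality,

$$\Big(1-\frac c{p'}\Big)\|v\|_p^p=\int(v-cw)J(v)\le\|e\|_p\,\|v\|_p^{p-1}.$$

Hence $\|v\|_p\le\frac{p'}{p'-c}\|e\|_p$, and

$$c\|w\|_p\le\|v\|_p+\|e\|_p\le\frac{2p'-c}{p'-c}\,\|e\|_p .$$

This proves Theorem 2. ∎

### Proof of Theorem 1

(a) If $\int(T\varphi_n)^p\to B$, then $\|T\varphi_n-c\varphi_n\|_p\to0$ by (1). The converse is the triangle inequality, since $\|c\varphi_n\|_p=B^{1/p}$.

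(b) If $\|H\varphi_n-c\varphi_n\|_p\to0$, then $\varphi_n\to g_0$ in $L^p$ by (2). The converse holds because $H$ is bounded and $Hg_0=cg_0$.

(c) The function $g_0$ is admissible and $\int(Hg_0)^p=c^pF=B$. Uniqueness is (b) for a constant sequence. ∎

## 3. Complements

Nothing in this section is used in the proofs above.

### Better rates

Estimate (1) was chosen because it treats all $p$ at once. Inequality (6) gives more.

If $p\ge2$, then $|x-y|^{p/2}\le|x^{p/2}-y^{p/2}|$, so

$$\|T\varphi-c\varphi\|_p^p\le(p-1)(c-1)\,\delta\le\delta .$$

For $M$, this is a stability estimate of the kind first obtained by Melas [6].

If $1<p<2$, the mean value theorem gives $|x-y|\le\frac2p|x^{p/2}-y^{p/2}|\max(x,y)^{1-p/2}$. Since $\int\max(c\varphi,u)^p\le2B$, Hölder's inequality and (6) give

$$\|T\varphi-c\varphi\|_p\le\frac2p\,(2B)^{\frac1p-\frac12}\sqrt{\kappa\delta}.$$

For $T=H$, combining these bounds with (2) yields $\|\varphi-g_0\|_p\le C(p,f,F)\,\delta^{1/\max(2,p)}$.

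### The number $B$ is the supremum

The sequences in Theorem 1 are called extremal because $B=\sup\int(T\varphi)^p$ over admissible $\varphi$. The upper bound is part of Theorem 2, and for $H$ it is attained at $g_0$. For completeness we prove the lower bound for $M$, by a version of Melas's construction [5]. Assume $F>f^p$ and fix $0<q<1$.

Every $I\in\mathcal T$ contains disjoint tree sets of total measure $q\mu(I)$. To see this, run through the generations $\mathcal T_m$ after that of $I$. At each stage, list the members of $\mathcal T_m$ in the part of $I$ not yet selected. Select them in order, stopping just before the total selected measure would exceed $q\mu(I)$. The shortfall is then at most $\sup_{K\in\mathcal T_m}\mu(K)$, which tends to $0$.

Start with $\mathcal S_0=\{X\}$, and obtain $\mathcal S_{k+1}$ by making this selection inside each member of $\mathcal S_k$. Let $E_k$ be the union of the members of $\mathcal S_k$. Then $\mu(I\cap E_{k+j})=q^j\mu(I)$ for $I\in\mathcal S_k$. For $1\le r<q^{-1/p}$, put

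$$\gamma=\frac{1-q}{1-qr}\ge1,\qquad\varphi=\frac{fr^k}{\gamma}\ \text{ on }E_k\setminus E_{k+1}\quad(k\ge0).$$

Summing a geometric series shows that $\varphi$ has average $fr^k$ on each $I\in\mathcal S_k$. Hence $\int\varphi=f$ and $M\varphi\ge\gamma\varphi$ almost everywhere. Also

$$\int\varphi^p=\frac{f^p}{\gamma^p}\cdot\frac{1-q}{1-qr^p}.$$

This is continuous in $r$, equals $f^p$ at $r=1$, and tends to $\infty$ as $r\uparrow q^{-1/p}$. Choose $r>1$ so that it equals $F$. Then $\varphi$ is admissible and

$$\gamma^pF\le\int(M\varphi)^p\le c^pF,$$

so $\gamma\in[1,c]$. Since $q(r-1)/(1-q)=1-1/\gamma$, the equation $\int\varphi^p=F$ can be written as

$$h(c)=\gamma^p-\frac{r^p-1}{r-1}\,\gamma^{p-1}(\gamma-1).$$

Now let $q\uparrow1$. Then $r\to1$ and $(r^p-1)/(r-1)\to p$, so the right side is $h(\gamma)+o(1)$. As $h$ is continuous and strictly decreasing on $[1,c]$, we get $\gamma\to c$. Therefore $\int(M\varphi)^p\to B$. ∎
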